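# Compactness of quasisymmetric Sobolev functions on manifolds: a short proof by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skrzypczak and Tintarev proved that, on a non-collapsed manifold with Ricci curvature bounded below, bounded sets of quasisymmetric functions in $H^{1,p}$ are relatively compact in $L^q$ for $p<q<p^*$. We give a one-page proof from Bishop's comparison theorem, Young's inequality and the Arzelà–Ascoli theorem. No Sobolev inequality, Rellich theorem or vanishing lemma is quoted. Their characterization of compactness for group-invariant functions follows in a few more lines, without their assumption on the injectivity radius.

## 1. Results and background

Throughout, $M$ is a complete, connected, non-compact Riemannian manifold of dimension $m\ge2$. We write $|E|$ for volume and $B(x,r)$ for open balls. We assume that

$$\mathrm{Ric}\ge-(m-1)\kappa^2\ \text{ for some }\kappa>0,\qquad v:=\inf_{x\in M}|B(x,1)|>0 .$$

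These are conditions (M1) and (M2) of [ST]. The space $H^{1,p}(M)$ is the completion of $C_c^\infty(M)$ in the norm $(\|u\|_p^p+\|\nabla u\|_p^p)^{1/p}$. The notation $x\to\infty$ means that $x$ leaves every bounded set. The exponents always satisfy

$$1\le p<q\le\infty,\qquad \alpha:=1-\frac mp+\frac mq>0. \tag{1}$$

For $p<m$ this says exactly that $p<q<p^*=mp/(m-p)$.

**Theorem A.** *Let $\varepsilon,\rho>0$. Let $\Gamma\subset M$ be a set whose points are at mutual distance at least $\varepsilon$, such that the balls $B(y,\rho)$, $y\in\Gamma$, cover $M$. Suppose that $\Gamma=\bigcup_{\ell\ge1}\Gamma_\ell$, where each $\Gamma_\ell$ is finite and $\#\Gamma_\ell\to\infty$. Fix $i\in\mathbb N$ and $\lambda\ge1$. Let $K$ be a bounded subset of $H^{1,p}(M)$ whose elements are quasisymmetric, that is,*

$$\int_{B(y,\rho)}|u|\le\lambda\int_{B(z,\rho)}|u|\qquad\text{for all }u\in K,\ \ell\ge i,\ y,z\in\Gamma_\ell. \tag{2}$$

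*Then $K$ is relatively compact in $L^q(M)$.*

Taking $1<p<m$ and $\rho=\nu\varepsilon$ gives the main theorem of Skrzypczak and Tintarev [ST, Theorem 3.5]. (Our numbering follows the arXiv version.)

For a group $G$ of isometries of $M$, let $H^{1,p}_G(M)$ be the subspace of $G$-invariant functions. Let $n(x)\in\mathbb N\cup\{\infty\}$ be the supremum of the number of pairwise disjoint unit balls centred on the orbit $Gx$. The group is *coercive* if $\operatorname{diam}Gx\to\infty$ as $x\to\infty$.

**Theorem B.** *For any group $G$ of isometries, $H^{1,p}_G(M)$ embeds compactly in $L^q(M)$ if and only if $n(x)\to\infty$ as $x\to\infty$. If $G$ is connected, this holds if and only if $G$ is coercive.*

This contains [ST, Theorem 4.3]. There $G$ is compact and connected, $1<p<m$, and necessity is proved only when the injectivity radius is positive.

### Previous work

Compactness from symmetry in $\mathbb R^m$ goes back to Strauss [St] and Lions [L]. Hebey and Vaugon [HV] studied it on manifolds.

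The only earlier proof of Theorem A that I know is the one in [ST]. It quotes the critical embedding $H^{1,p}(M)\subset L^{p^*}(M)$ and the Sobolev inequalities on balls with uniform constants [MS]. From these it derives a vanishing lemma of Lions type, the "spotlight lemma". It then argues by contradiction, using weak compactness, the local Rellich theorem, and a lemma that selects well-separated points of $\Gamma_\ell$. For groups, it builds a suitable $\Gamma$ from the principal orbit theorem and a Riemannian structure on the space of principal orbits. Necessity is proved by averaging over Haar measure.

Several other papers treat invariant functions.

- Farkas, Kristály and Mester [FKM] prove the equivalences of Theorem B for compact connected $G$ when the injectivity radius is positive. They include the cases $p=m<q<\infty$ and $m<p<q=\infty$. They also treat Hadamard manifolds without a lower curvature bound, which we do not.
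- Górka [G] and Dymek [D] prove compactness theorems for invariant functions on metric measure spaces, in terms of the number of disjoint balls centred on an orbit. Dymek also proves a converse, using Haar measure.

### What is new

The contribution is the proof. Let

$$A_ru(x)=\frac1{|B(x,r)|}\int_{B(x,r)}u .$$

We show that $K$ lies within $Cr^\alpha$ of $A_rK$ in $L^q$, and that $A_rK$ is totally bounded by Arzelà–Ascoli. None of the tools of [ST] listed above is used, and the embedding $H^{1,p}\subset L^q$ itself comes out of the argument. We also avoid the reduction to weakly null sequences, which needs care because (2) is not a linear condition.

The same argument covers the whole range (1), including $p=1$ and $p\ge m$. It needs no assumption on the injectivity radius and no compactness of $G$.

The ingredients are classical. Proving compactness through ball averages is Kolmogorov's idea; see [HH], and [GM] for metric spaces. Step 1 below is the Euclidean potential estimate [GT, Lemmas 7.12 and 7.16], transferred to $M$ by Bishop's theorem as in the standard proofs of Poincaré inequalities [SC, §5.6]. Counting balls of comparable mass is the mechanism of [L] and [ST].

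## 2. Two standard tools

The letter $C$ denotes constants that do not depend on the points, the function $u$, the radius $r$ or the index $\ell$.

**Bishop's comparison theorem** [C, §§III.3–III.4]. Fix $x\in M$. For $\theta$ in the unit sphere $S\subset T_xM$, put $\gamma_\theta(t)=\exp_x(t\theta)$. Let $J(t,\theta)$ be the volume density in polar coordinates, set equal to $0$ from the cut point of $\gamma_\theta$ onward. Thus

$$\int_M f=\int_S\int_0^\infty f(\gamma_\theta(t))\,J(t,\theta)\,dt\,d\theta ,$$

and $d(x,\gamma_\theta(t))=t$ wherever $J(t,\theta)>0$. In particular, metric spheres have volume zero.

Bishop's theorem says that $J(t,\theta)/(\kappa^{-1}\sinh\kappa t)^{m-1}$ is non-increasing in $t$, with limit $1$ as $t\to0$. Hence $\sup_x|B(x,R)|<\infty$ for each $R$, and

$$J(t,\theta)\le Ct^{m-1},\qquad J(t,\theta)\le C\,(t/s)^{m-1}J(s,\theta)\qquad(0<s\le t\le1). \tag{3}$$

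Taking $s=rt$ and integrating over $(0,1)\times S$ gives $v\le Cr^{-m}|B(x,r)|$. Together with the first inequality in (3), this yields

$$C^{-1}r^m\le|B(x,r)|\le Cr^m\qquad(0<r\le1). \tag{4}$$

**Young's inequality** [So, Theorem 0.3.1]. Let $1\le a\le b\le\infty$ and $1/\sigma=1-1/a+1/b$. If $k\ge0$ is a symmetric measurable kernel, then

$$\Big\|\int_M k(\cdot,y)f(y)\,dy\Big\|_b\le\sup_x\|k(x,\cdot)\|_\sigma\,\|f\|_a . \tag{5}$$

By (4), the kernel of $A_r$ is at most $Cr^{-m}\mathbf 1_{\{d(x,y)<r\}}$. So for each $r\le1$, the operator $A_r$ is bounded from $L^p$ to $L^b$ for every $b\in[p,\infty]$.

## 3. Proof of Theorem A

### Step 1. A function is close to its averages

We claim that

$$\|u-A_ru\|_q\le Cr^\alpha\|\nabla u\|_p\qquad(u\in H^{1,p}(M),\ 0<r\le1). \tag{6}$$

By density and Fatou's lemma, we may assume $u\in C_c^\infty(M)$. Integrate along the geodesics from $x$, exchange the order of integration, and use (3):

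$$
\begin{aligned}
\int_{B(x,r)}|u(x)-u(y)|\,dy
&\le\int_S\int_0^r|\nabla u|(\gamma_\theta(s))\int_s^rJ(t,\theta)\,dt\,ds\,d\theta\\
&\le Cr^m\int_S\int_0^r|\nabla u|(\gamma_\theta(s))\,s^{1-m}J(s,\theta)\,ds\,d\theta .
\end{aligned}
$$

Dividing by $|B(x,r)|$ and using (4), we get

$$|u(x)-A_ru(x)|\le C\int_Mk(x,y)\,|\nabla u(y)|\,dy,\qquad k(x,y)=d(x,y)^{1-m}\,\mathbf 1_{\{d(x,y)<r\}} .$$

Let $1/\sigma=1-1/p+1/q$. Then $m-(m-1)\sigma=\sigma\alpha>0$, so (3) gives

$$\|k(x,\cdot)\|_\sigma^\sigma\le C\int_0^rt^{\sigma\alpha-1}\,dt\le Cr^{\sigma\alpha}.$$

Now (5) gives (6).

### Step 2. A compactness criterion

*A bounded set $K\subset H^{1,p}(M)$ is relatively compact in $L^q(M)$ if*

$$\sup_{u\in K}\int_{B(x,1)}|u|\longrightarrow0\qquad\text{as }x\to\infty. \tag{7}$$

To prove this, fix $r\le1$. The set $A_rK$ is bounded in $L^p$, $L^q$ and $L^\infty$. By (6), $K$ is therefore bounded in $L^q$.

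Let $q'<\infty$ be the conjugate exponent of $q$. Since spheres have volume zero, dominated convergence shows that $x\mapsto\mathbf 1_{B(x,r)}/|B(x,r)|$ is continuous from $M$ to $L^{q'}$. By Hölder's inequality, $A_rK$ is equicontinuous. By (4) and (7), its elements tend to $0$ at infinity uniformly.

The Arzelà–Ascoli theorem, applied on the one-point compactification of $M$, shows that $A_rK$ is totally bounded in $L^\infty$. Applying

$$\|f\|_q\le\|f\|_p^{p/q}\,\|f\|_\infty^{1-p/q}$$

to differences of its elements shows that it is totally bounded in $L^q$.

By (6), $K$ lies within $L^q$-distance $Cr^\alpha$ of this totally bounded set. Since $r$ is arbitrary, $K$ is totally bounded, and hence relatively compact, in $L^q$.

### Step 3. Quasisymmetry implies (7)

There is an $N$ such that every ball $B(x,\rho+1)$ contains at most $N$ points of $\Gamma$. Indeed, the balls of radius $\min(\varepsilon/2,1)$ about these points are disjoint, lie in $B(x,\rho+2)$, and have volume bounded below by (4). In particular, each point of $M$ lies in at most $N$ of the balls $B(z,\rho)$, $z\in\Gamma$.

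Let $u\in K$ and $y\in\Gamma_\ell$ with $\ell\ge i$. By (2) and Hölder's inequality,

$$\#\Gamma_\ell\,\Big(\int_{B(y,\rho)}|u|\Big)^p\le\lambda^p\sum_{z\in\Gamma_\ell}\Big(\int_{B(z,\rho)}|u|\Big)^p\le C\lambda^p\sum_{z\in\Gamma_\ell}\int_{B(z,\rho)}|u|^p\le C\lambda^pN\|u\|_p^p .$$

Each $\Gamma_\ell$ is finite, so $y\to\infty$ forces $\ell\to\infty$, and hence $\#\Gamma_\ell\to\infty$. Therefore $\sup_{u\in K}\int_{B(y,\rho)}|u|\to0$ as $y\to\infty$ in $\Gamma$.

Finally, $B(x,1)$ is covered by the at most $N$ balls $B(y,\rho)$ with $y\in\Gamma\cap B(x,\rho+1)$. This proves (7), and Step 2 gives Theorem A. ∎

## 4. Proof of Theorem B

**Sufficiency.** If $u$ is $G$-invariant, then $|u|^p$ has the same integral over every unit ball centred on $Gx$. Hence

$$\Big(\int_{B(x,1)}|u|\Big)^p\le C\int_{B(x,1)}|u|^p\le\frac{C\,\|u\|_p^p}{n(x)} .$$

If $n(x)\to\infty$, the unit ball of $H_G^{1,p}(M)$ satisfies (7), and Step 2 applies.

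**Necessity.** Suppose that $x_j\to\infty$ and $n(x_j)\le n_0<\infty$. Taking a maximal family of disjoint unit balls centred on $Gx_j$, we see that $Gx_j$ is covered by at most $n_0$ balls of radius $2$. Put

$$u_j(x)=\max\{0,\ 1-d(x,Gx_j)\}.$$

This function is $G$-invariant and $1$-Lipschitz, takes values in $[0,1]$, and vanishes outside at most $n_0$ balls of radius $3$. So $(u_j)$ is bounded in $H^{1,p}_G(M)$.

On $B(x_j,\frac12)$ we have $u_j\ge\frac12$, while any fixed $u_h$ vanishes there for all large $j$. By (4), $\liminf_j\|u_j-u_h\|_q\ge c>0$, with $c$ independent of $h$. Thus no subsequence is Cauchy in $L^q$, and the embedding is not compact.

**Coercivity.** If $\operatorname{diam}Gx\le t$, then $n(x)\le v^{-1}\sup_y|B(y,t+1)|$. So $n(x)\to\infty$ implies that $G$ is coercive.

Conversely, let $G$ be connected and suppose $\operatorname{diam}Gx>2j$, where $j\in\mathbb N$. The orbit $Gx$ is connected, and $\sup_{y\in Gx}d(x,y)=\operatorname{diam}Gx$ because $G$ acts on it transitively by isometries. Hence $Gx$ contains points at distances $0,2,\dots,2j$ from $x$. The unit balls about these points are disjoint, so $n(x)>j$. Thus coercivity implies $n(x)\to\infty$. ∎

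## References

[C] I. Chavel, *Riemannian Geometry: A Modern Introduction*, 2nd ed., Cambridge University Press, 2006.

[D] M. Dymek, Compact embeddings of variable exponent Sobolev, Besov, and Triebel–Lizorkin spaces on metric measure spaces, arXiv:2603.23671 (2026).

[FKM] C. Farkas, A. Kristály, Á. Mester, Compact Sobolev embeddings on non-compact manifolds via orbit expansions of isometry groups, *Calc. Var. Partial Differential Equations* 60 (2021); arXiv:2010.06282.

[G] P. Górka, Looking for compactness in Sobolev spaces on noncompact metric spaces, *Ann. Acad. Sci. Fenn. Math.* 43 (2018), 531–540.

[GM] P. Górka, A. Macios, The Riesz–Kolmogorov theorem on metric spaces, *Miskolc Math. Notes* 15 (2014), 459–465.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[HH] H. Hanche-Olsen, H. Holden, The Kolmogorov–Riesz compactness theorem, *Expo. Math.* 28 (2010), 385–394.

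[HV] E. Hebey, M. Vaugon, Sobolev spaces in the presence of symmetries, *J. Math. Pures Appl.* 76 (1997), 859–881.

[L] P.-L. Lions, Symétrie et compacité dans les espaces de Sobolev, *J. Funct. Anal.* 49 (1982), 315–334.

[MS] P. Maheux, L. Saloff-Coste, Analyse sur les boules d'un opérateur sous-elliptique, *Math. Ann.* 303 (1995), 713–740.

[SC] L. Saloff-Coste, *Aspects of Sobolev-Type Inequalities*, Cambridge University Press, 2002.

[So] C. D. Sogge, *Fourier Integrals in Classical Analysis*, Cambridge University Press, 1993.

[ST] L. Skrzypczak, C. Tintarev, On compact subsets of Sobolev spaces on manifolds, *Trans. Amer. Math. Soc.* 374 (2021), 3761–3777; arXiv:2003.06456.

[St] W. A. Strauss, Existence of solitary waves in higher dimensions, *Comm. Math. Phys.* 55 (1977), 149–162.
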